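\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cm}{{\mathbb C^m}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf\Large Sawyer's Two-Weight Theorems for Matrix Weights
and Their Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
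\maketitle

\vspace{-1.3cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $1<p\le q<\infty$, and let $U$ and $V$ be matrix weights on $\rn$ such that
$U^{-p'/p}$ and $V$ are locally integrable. We prove that the Christ--Goldberg
maximal operator satisfies the $(p,q)$ inequality with weights $U$ and $V$ if and
only if it does so on the functions $\one_Q|U^{-1/p}e|^{p'-2}U^{-2/p}e$, where $Q$
is a cube and $e$ is a vector. We prove the corresponding theorem, with two testing
conditions, for fractional integrals and positive dyadic operators of the same
type, and we also treat $q<p$. For $p<q$, we characterize by explicit integral
conditions the pairs $(U,V)$ for which the Riesz potential, or all H\"ormander
multipliers of the same order, map $L^p(U)$ into $L^q(V)$. The maximal theorem
behind the scalar proofs is known to fail for matrix weights. We replace it by a
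construction of principal cubes, one direction at a time. This construction also
describes Triebel--Lizorkin quasi-norms by reducing operators, with no Muckenhoupt
or doubling condition, whenever the summation exponent does not exceed the
integrability exponent.}
\end{minipage}
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 42B25;
Secondary 42B35, 42B15, 46E35.}
\footnotetext{\emph{Key words and phrases}. matrix weight, two-weight inequality,
testing condition, maximal operator, Triebel--Lizorkin space, Fourier multiplier.}}

\section{Introduction}

Sawyer \cite{S82} proved in 1982 that the Hardy--Littlewood maximal operator maps
$L^p(u)$ into $L^p(v)$ precisely when it does so on the functions
$\one_Qu^{1-p'}$, with $Q$ a cube. He later solved the same problem for fractional
integrals \cite{S88}. These theorems and their dyadic versions
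\cite{NTV,LSU,H,HHL} are the basis of the scalar two-weight theory.

The theory of matrix $A_p$ weights began with Treil and Volberg \cite{TV}, Nazarov
and Treil \cite{NT}, and Volberg \cite{V}. Its maximal operator, introduced by
Christ and Goldberg \cite{CG,G}, is
$$
M_Wf(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W^{1/p}(x)f(y)|\,dy .
$$
Frazier and Roudenko \cite{FR} introduced matrix-weighted Triebel--Lizorkin
spaces. Wang, Yang, and Zhang \cite{WYZ}, whose article is our starting point,
characterized these spaces by maximal and square functions and studied Fourier
multipliers on them. They identified the lack of a matrix-weighted
Fefferman--Stein maximal inequality as the main obstacle, and went around it by
means of reducing operators and the $A_p$ condition. Much has since been settled
for one Muckenhoupt weight. The Fefferman--Stein inequality is proved in
\cite{KS}, the function spaces are extended to $A_{p,\infty}$ weights in
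\cite{BHYY}, and sharp bounds for singular and fractional integrals are obtained
in \cite{DPTV,JQWX,YYZ}.

Far less is known for two matrix weights. Cruz-Uribe, Isralowitz, and Moen
\cite{CIM} gave sufficient bump conditions. For $p=2$, Culiuc and Treil \cite{CT}
proved a Carleson embedding theorem for linear averages with an arbitrary matrix
weight, and Bickel, Culiuc, Treil, and Wick \cite{BCTW} deduced a testing theorem
for well localized operators. These results rely on Hilbert space methods, and they
do not apply when the absolute value is inside the integral, as it is in $M_W$.
Indeed, Nazarov, Petermichl, \v Skreb, and Treil \cite{NPST} showed that the
condition of \cite{CT} is then insufficient. They deduced that the convex body
analogue of the maximal operator $f\mapsto\sup_Q\one_Q\sigma(Q)^{-1}\int_Q|f|\,d\sigma$
can be unbounded. The boundedness of this dyadic operator is the main ingredient of
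the scalar proofs. We know of no earlier testing characterization of the two-weight
inequality for the Christ--Goldberg operator, for any $p\in(1,\infty)$.

We show that Sawyer's theorems nevertheless hold for matrix weights. In its
simplest case, Theorem \ref{tmax} says that
$$
\int_\rn(M_Vf)^p\,dx\lesssim\int_\rn|U^{1/p}f|^p\,dx\quad\text{for all }f
$$
if and only if, for all cubes $Q$ and all $e\in\cm$,
$$
\int_Q\left[M_V\left(\one_Q|U^{-1/p}e|^{p'-2}U^{-2/p}e\right)\right]^p dx
\lesssim\int_Q|U^{-1/p}e|^{p'}\,dx .
$$
For $p=2$ the test functions are simply $\one_QU^{-1}e$. The same condition
characterizes the two-weight Fefferman--Stein inequality in $\ell^s$ for $s\ge p$
(Corollary \ref{cfs}). Theorems \ref{tdy} and \ref{tfr} give testing
characterizations for positive dyadic operators, including convex body sparse
operators, and for fractional integrals with the absolute value inside. For $p<q$,
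Theorem \ref{tmult} solves the two-weight problem for the ordinary, linear Riesz
potential. We do not solve the linear problem for $p\ge q$. Remark \ref{rlin}
shows that linear testing can fail there, already for Carleson embeddings.

The new tool is Proposition \ref{pkey}. A single family of principal cubes is too
wasteful for a matrix weight, because the weight may change at every scale in one
direction and rarely in another. We use $m$ families instead, each responsible for
one direction, and construct them by induction on $m$.

Section \ref{s2} contains the definitions and two elementary lemmas. In Section
\ref{s3} we construct the principal cubes, characterize Triebel--Lizorkin
quasi-norms with an arbitrary matrix weight, and prove a Carleson embedding
theorem. Section \ref{s4} contains the testing theorems, and Section \ref{s5} the
application to Fourier multipliers.

We close with notation. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only
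on $n$, $m$, and the exponents, unless stated otherwise, and $A\sim B$ if
$A\lesssim B\lesssim A$. In particular, constants never depend on the weights.
Cubes have edges parallel to the axes; $Q$ has center $c_Q$ and edge length
$\ell(Q)$. The inner product of $\cm$ is $(\cdot,\cdot)$, its standard basis is
$\varepsilon_1,\dots,\varepsilon_m$, and matrices carry the operator norm. We write
$\|\cdot\|_p$ for the quasi-norm of $L^p(\rn)$, and $p':=p/(p-1)$. All measures are
$\sigma$-finite.

\section{Matrix Weights and Stopping Families}\label{s2}

\subsection{Matrix Weights and Test Functions}

\begin{definition}
A \emph{matrix weight} is a measurable $m\times m$ matrix function $W$ on $\rn$
that is positive definite almost everywhere. For $f:\rn\to\cm$, let
$\|f\|_{L^p(W)}:=\|W^{1/p}f\|_p$.
\end{definition}

We use the following standard consequence of John's theorem; see
\cite[Proposition 1.2]{G} and \cite[p.\,1237]{FR0}. If $a\in(0,\infty)$ and
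$B\in L^a(\mu)$ is a matrix function with $m$ columns, then there is a nonnegative
definite $m\times m$ matrix $B_0$ such that
\begin{equation}\label{john}
\|Be\|_{L^a(\mu)}\sim|B_0e|,\qquad e\in\cm .
\end{equation}
(If the left side vanishes on a subspace, one works on its orthogonal complement.)
In particular, a locally integrable matrix weight $W$ has \emph{reducing operators}
of order $p$. These are positive definite matrices $A_Q$ with
$|Q|\,|A_Qe|^p\sim\int_Q|W^{1/p}e|^p\,dx$.

\begin{lemma}\label{lswap}
Let $a,b\in(0,\infty)$ and $d\le m$. Let $B\in L^a(\mu)$ and $C\in L^b(\nu)$ take
values in $m\times m$ and $m\times d$ matrices, respectively. Then
$$
\Big\|\,\big\|\,\|B(x)C(y)\|\,\big\|_{L^a(d\mu(x))}\Big\|_{L^b(d\nu(y))}
\sim
\Big\|\,\big\|\,\|B(x)C(y)\|\,\big\|_{L^b(d\nu(y))}\Big\|_{L^a(d\mu(x))}.
$$
If $b>1$, both sides are equivalent to the norm of $h\mapsto B\int Ch\,d\nu$ from
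$L^{b'}(\nu;\mathbb C^d)$ to $L^a(\mu;\cm)$.
\end{lemma}

\begin{proof}
Let $B_0$ and $C_0$ be given by \eqref{john} for $B$ and $C^*$. Applying
\eqref{john} to each column, we get $\|BA\|_{L^a(\mu)}\sim\|B_0A\|$ and
$\|AC\|_{L^b(\nu)}\sim\|AC_0\|$ for constant matrices $A$. Hence both sides are
equivalent to $\|B_0C_0\|$. By duality, the operator norm is equivalent to
$\sup_{|z|=1}\|C^*B_0z\|_{L^b(\nu)}\sim\|C_0B_0\|$.
\end{proof}

\begin{definition}
Let $r\in(1,\infty)$ and let $W$ be a locally integrable matrix weight. Its
\emph{test functions} are
$$
b^{W,r}_e:=|W^{1/r}e|^{r-2}\,W^{2/r}e\quad(e\in\cm\setminus\{0\}),
\qquad b_0^{W,r}:=0 .
$$
\end{definition}

Whenever $U$ and $V$ appear below, we assume that $p,q\in(1,\infty)$ and that $U$
and $V$ are matrix weights for which $U':=U^{-p'/p}$ and $V$ are locally
integrable. We put
$$
V':=V^{-q'/q},\qquad u_e:=b_e^{U',p'},\qquad v_e:=b_e^{V,q}.
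$$
Then $|U^{1/p}u_e|=|U^{-1/p}e|^{p'-1}$ and $|V^{-1/q}v_e|=|V^{1/q}e|^{q-1}$, so
\begin{equation}\label{tn}
\|\one_Qu_e\|_{L^p(U)}^p=\int_Q|U^{-1/p}e|^{p'}\,dx,\qquad
\|\one_Qv_e\|_{L^{q'}(V')}^{q'}=\int_Q|V^{1/q}e|^q\,dx .
\end{equation}
We also put $k(x,y):=\|V^{1/q}(x)U^{-1/p}(y)\|$.

\begin{lemma}\label{lsc}
Let $\{\Phi_\gamma\}$ be a countable family of nonnegative measurable kernels. For
$f:\rn\to\cm$ and $h:\rn\to[0,\infty)$, let
$$
Pf(x):=\sup_\gamma\int\Phi_\gamma(x,y)|V^{1/q}(x)f(y)|\,dy,\qquad
P^\sharp h(x):=\sup_\gamma\int\Phi_\gamma(x,y)k(x,y)h(y)\,dy .
$$
Then $Pf\le P^\sharp(|U^{1/p}f|)$ and
$\|P^\sharp\|_{L^p\to L^q}\le m\|P\|_{L^p(U)\to L^q}$. If there is just one kernel
$\Phi$, then $P'g(y):=\int\Phi(x,y)|U^{-1/p}(y)g(x)|\,dx$ satisfies
$\|P'\|_{L^{q'}(V')\to L^{p'}}\le m\|P\|_{L^p(U)\to L^q}$.
\end{lemma}

\begin{proof}
The first inequality is clear. The second follows from
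$P^\sharp h\le\sum_jP(hU^{-1/p}\varepsilon_j)$. Finally, $P'g$ is bounded pointwise
by the adjoint of $P^\sharp$ applied to $|V^{-1/q}g|$.
\end{proof}

\subsection{Stopping Families}

Let $\cD$ be one of the $3^n$ dyadic grids
$$
\left\{2^{-j}\left([0,1)^n+l+(-1)^jt\right):\ j\in\mathbb Z,\ l\in\mathbb Z^n\right\},
\qquad t\in\{0,\tfrac13,\tfrac23\}^n .
$$
By the well-known one-third trick, every cube $Q$ lies in a cube of one of these
grids with edge length at most $6\ell(Q)$.

\begin{definition}
Let $\cT\subset\cD$ be finite. A \emph{stopping family} is any $\cF\subset\cT$ that
contains all maximal cubes of $\cT$. For $Q\in\cT$, let $\cF(Q)$ be the smallest
member of $\cF$ containing $Q$. For $F\in\cF$, let $F^*$ be the smallest member of
$\cF$ strictly containing $F$, and let
$$
\cC(F):=\{Q\in\cT:\ \cF(Q)=F\},\qquad
[F]:=\{Q\in\cT:\ F\subset Q\subsetneq F^*\}.
$$
If $F$ is maximal, then $[F]:=\{F\}$, and every quantity indexed by $F^*$ is zero.
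\end{definition}

The sets $\cC(F)$ partition $\cT$. For each $x\in\rn$, the sets $[F]$ with
$x\in F\in\cF$ are pairwise disjoint.

\section{Triebel--Lizorkin Quasi-Norms with Arbitrary Matrix Weights}\label{s3}

\begin{theorem}\label{ttl}
Let $0<s\le r<\infty$. Let $W$ be a locally integrable matrix weight with reducing
operators $A_Q$ of order $r$. Let $\cT\subset\cD$ be finite, let $(\Omega,\mu)$ be a
measure space, and let $h_Q\in L^s(\mu;\cm)$ for $Q\in\cT$. Put
\begin{equation}\label{defH}
H(x):=\Bigg[\sum_{Q\in\cT}\one_Q(x)\int_\Omega|W^{1/r}(x)h_Q|^s\,d\mu\Bigg]^{1/s}.
\end{equation}
\begin{enumerate}
\item[\rm(i)] With the maximum taken over all stopping families,
\begin{equation}\label{red}
\|H\|_r^r\sim\max_\cF\sum_{F\in\cF}|F|
\Bigg[\sum_{Q\in[F]}\int_\Omega|A_Fh_Q|^s\,d\mu\Bigg]^{r/s}.
\end{equation}
\item[\rm(ii)] There are stopping families $\cF_1,\dots,\cF_m$ and vectors
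$\psi^i_F\in\cm$, $F\in\cF_i$, such that
\begin{equation}\label{cost}
\sum_{i=1}^m\sum_{F\in\cF_i}\int_F|W^{1/r}\psi_F^i|^r\,dx\lesssim\|H\|_r^r
\end{equation}
and, for every $Q\in\cT$ and every seminorm $\varrho$ on $\cm$,
\begin{equation}\label{dom}
\Bigg[\sum_{R\in\cT,\,R\supset Q}\int_\Omega\varrho(h_R)^s\,d\mu\Bigg]^{1/s}
\le\sum_{i=1}^m\varrho\big(\psi^i_{\cF_i(Q)}\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Let $\Omega$ be a point and $h_Q=|Q|^{-\alpha/n-1/2}t_Q$. Then
$\sup_\cT\|H\|_r$ is the quasi-norm of $\{t_Q\}$ in the sequence space
$\dot f^{\alpha,s}_r(W)$ of \cite{FR}. The descriptions by reducing operators in
\cite{FR,WYZ,BHYY} use only $A_Qh_Q$ and assume a Muckenhoupt condition. Formula
\eqref{red} uses $A_Fh_Q$ with $F\subset Q$ and holds for every weight.
\item[(ii)] The restriction $s\le r$ is needed. Let $m=1$, $W=1$, and $h_Q=1$ on the
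first $J$ generations of subcubes of a unit cube. Then $\|H\|_r^r=J^{r/s}$, whereas
$\cF=\cT$ gives $J$ in \eqref{red}.
\end{enumerate}
\end{remark}

We derive Theorem \ref{ttl} from an abstract decomposition. Let $X$ be a complex
quasi-normed space with $\|x+y\|\le\kappa(\|x\|+\|y\|)$, where $\kappa\ge1$. Let $E$
be a finite-dimensional complex vector space. Linear maps and functionals on $E$ act
on $X\otimes E$ through the second factor. We extend a norm $N$ on $E$ to
$X\otimes E$ by
$$
N(K):=\sup\{\|\xi K\|_X:\ \xi\in E^*,\ |\xi|\le N\text{ on }E\}.
$$
This is a quasi-norm with the same $\kappa$, and $N(x\otimes e)=\|x\|N(e)$. A linear
map on $E$ of norm at most $C$ has norm at most $C$ on $X\otimes E$. By the
Hahn--Banach theorem, if $E_0\subset E$ is a subspace and $K\in X\otimes E_0$, then
$N(K)$ is the same whether it is computed in $E_0$ or in $E$.

Let $r\in(0,\infty)$ and $C_0\ge1$. Assume that $\{N_Q\}_{Q\in\cT}$ are norms on $E$
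such that
\begin{equation}\label{pack}
\sum_jN_{Q_j}(e)^r\le C_0N_Q(e)^r,\qquad e\in E,
\end{equation}
whenever $Q_j\in\cT$ are pairwise disjoint subcubes of $Q\in\cT$. For
$K=\{K_Q\}_{Q\in\cT}\subset X\otimes E$, define
$$
\Var(K)^r:=\max_\cF\sum_{F\in\cF}N_F(K_F-K_{F^*})^r .
$$

\begin{proposition}\label{pkey}
Let $d:=\dim E$. There are stopping families $\cF_1,\dots,\cF_d$, vectors
$\psi_F^i\in E$ for $F\in\cF_i$, and $x_Q^i\in X$ with $\|x_Q^i\|\le1$, such that
$$
K_Q=\sum_{i=1}^dx_Q^i\otimes\psi^i_{\cF_i(Q)}\quad(Q\in\cT)
\qquad\text{and}\qquad
\sum_{i=1}^d\sum_{F\in\cF_i}N_F(\psi_F^i)^r\le C\Var(K)^r .
$$
The constant $C$ depends only on $d$, $r$, $\kappa$, and $C_0$.
\end{proposition}

\begin{proof}
We use induction on $d$. The case $d=0$ is trivial. Let $d\ge1$ and fix
$\lambda\in E^*\setminus\{0\}$. For $Q\in\cT$, choose $z_Q$ minimizing $N_Q$ on
$\{z\in E:\lambda z=1\}$, and put
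$$
\nu_Q:=N_Q(z_Q),\qquad y_Q:=\lambda K_Q\in X .
$$
By minimality, $\nu_Q|\lambda e|\le N_Q(e)$ for $e\in E$. Hence
\begin{equation}\label{lam}
\nu_Q\|\lambda L\|\le N_Q(L),\qquad L\in X\otimes E .
\end{equation}

\emph{Step 1. The stopping family.} Let $\Gamma:=2\kappa(2C_0)^{1/r}$. Put the
maximal cubes of $\cT$ in $\cF$. For each $F$ already in $\cF$, add the maximal cubes
$P\in\cT$ with $P\subsetneq F$ that satisfy at least one of
$$
\text{(a)}\quad\|y_P\|>2\kappa\|y_F\|,\qquad\qquad
\text{(b)}\quad N_P(z_F)>\Gamma\nu_P .
$$
By construction,
\begin{equation}\label{cor}
\|y_Q\|\le2\kappa\|y_F\|\quad\text{and}\quad N_Q(z_F)\le\Gamma\nu_Q
\qquad\text{for }Q\in\cC(F).
\end{equation}

Let $P\in\cF$ and $P^*=F$. If (a) holds, then
$\|y_P\|\le\kappa\|y_F\|+\kappa\|y_P-y_F\|$ gives $\|y_P\|\le2\kappa\|y_P-y_F\|$.
Thus, by \eqref{lam},
$$
\nu_P\|y_P\|\le2\kappa N_P(K_P-K_{P^*}).
$$
This bound also holds for the maximal cubes of $\cT$. If (a) fails, then (b) holds.
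The cubes $P$ with $P^*=F$ are disjoint, so \eqref{pack} gives
$$
\sum_{\substack{P^*=F\\ \text{(a) fails}}}(\nu_P\|y_P\|)^r
\le\left(\frac{2\kappa\|y_F\|}{\Gamma}\right)^r\sum_{P^*=F}N_P(z_F)^r
\le\frac12(\nu_F\|y_F\|)^r .
$$
Summing and absorbing, we obtain
$\sum_{F\in\cF}(\nu_F\|y_F\|)^r\le2(2\kappa)^r\Var(K)^r$. With
$\psi_F:=2\kappa\|y_F\|z_F$, this reads
\begin{equation}\label{c1}
\sum_{F\in\cF}N_F(\psi_F)^r\le2(2\kappa)^{2r}\Var(K)^r .
\end{equation}
By \eqref{cor}, we can write $y_Q\otimes z_{\cF(Q)}=x_Q\otimes\psi_{\cF(Q)}$ with
$\|x_Q\|\le1$.

\emph{Step 2. The remainder.} Let
$$
K'_Q:=K_Q-y_Q\otimes z_{\cF(Q)}\in X\otimes\ker\lambda .
$$
We claim that $\Var(K')\le C\Var(K)$. Let $\cG$ be any stopping family. Let
$G\in\cG$, with $G^*$ taken in $\cG$, and write $z:=z_{\cF(G)}$ and
$z^*:=z_{\cF(G^*)}$. Let $\pi e:=e-(\lambda e)z$. Then
\begin{equation}\label{diff}
K'_G-K'_{G^*}=\pi(K_G-K_{G^*})+y_{G^*}\otimes(z^*-z).
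\end{equation}
By \eqref{cor}, the map $\pi$ has norm at most $1+\Gamma$ with respect to $N_G$.
Therefore
$$
\sum_{G\in\cG}N_G\big(\pi(K_G-K_{G^*})\big)^r\le(1+\Gamma)^r\Var(K)^r .
$$

The last term of \eqref{diff} vanishes unless $G$ belongs to one of the sets
$$
\cG_F:=\{G\in\cG\text{ not maximal}:\ \cF(G^*)=F\ne\cF(G)\},\qquad F\in\cF .
$$
Let $G\in\cG_F$. Since $\lambda z^*=1$, we have
$N_G(z)\le\Gamma\nu_G\le\Gamma N_G(z^*)$. Together with \eqref{cor}, this gives
$$
N_G\big(y_{G^*}\otimes(z^*-z)\big)\le(1+\Gamma)N_G(\psi_F).
$$
The members of $\cG_F$ are pairwise disjoint subcubes of $F$. Indeed, if
$G_1\subsetneq G_2$ both belonged to $\cG_F$, then $G_1^*\subset G_2$, and so
$F=\cF(G_1^*)\subset\cF(G_2)\subsetneq F$, which is impossible. Hence, by
\eqref{pack},
$$
\sum_{F\in\cF}\sum_{G\in\cG_F}N_G(\psi_F)^r\le C_0\sum_{F\in\cF}N_F(\psi_F)^r .
$$
The claim now follows from \eqref{c1}.

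Apply the induction hypothesis to $K'$ on $\ker\lambda$, and take $\cF$, $\psi_F$,
and $x_Q$ from Step 1 as the $d$th term. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttl}]
Let $D^r$ denote the right side of \eqref{red}. By Lemma \ref{lswap}, applied on $F$
and on $[F]\times\Omega$,
$$
|F|\Bigg[\sum_{Q\in[F]}\int_\Omega|A_Fh_Q|^s\,d\mu\Bigg]^{r/s}
\sim\int_F\Bigg[\sum_{Q\in[F]}\int_\Omega|W^{1/r}(x)h_Q|^s\,d\mu\Bigg]^{r/s}dx .
$$
For fixed $x$, the sets $[F]$ with $F\ni x$ are disjoint. Since $r/s\ge1$, summing
over $F$ gives $D\lesssim\|H\|_r$.

Next let $E:=\cm$ and $N_Q(e):=|Q|^{1/r}|A_Qe|$. These norms satisfy \eqref{pack}.
Let $X:=L^s(\cT\times\Omega)$, with counting measure on $\cT$, so that
$X\otimes E=L^s(\cT\times\Omega;\cm)$. Define $K_Q(R,t):=h_R(t)$ if $R\supset Q$, and
$K_Q(R,t):=0$ otherwise. Then $K_F-K_{F^*}$ is the restriction of $(R,t)\mapsto h_R(t)$
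to $[F]\times\Omega$. Hence $\Var(K)\le D$.

Proposition \ref{pkey} provides $\cF_i$, $\psi_F^i$, and $x_Q^i$ such that the left
side of \eqref{cost} is $\lesssim D^r$ and
$$
h_R(t)=\sum_{i=1}^mx_Q^i(R,t)\,\psi^i_{\cF_i(Q)}
\qquad\text{for }R\supset Q\text{ and almost every }t .
$$
Apply $\varrho$ and take the quasi-norm in $X$. After multiplying all $\psi_F^i$ by a
constant depending only on $m$ and $s$, we obtain \eqref{dom}.

Finally, use \eqref{dom} with $\varrho(e)=|W^{1/r}(x)e|$ and with the smallest
$Q\in\cT$ that contains $x$. This gives
\begin{equation}\label{w}
H(x)\le m\,w(x),\qquad\text{where}\quad
w:=\max_i\max_{F\in\cF_i}\one_F|W^{1/r}\psi_F^i| .
\end{equation}
Since $\|w\|_r^r$ is at most the left side of \eqref{cost}, we conclude that
$\|H\|_r\lesssim D$. Both assertions follow.
\end{proof}

The next theorem shows that, for $s=1$, the norm of $H$ is detected by test
functions placed on a single stopping family.

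\begin{theorem}\label{tnorm}
Let $r\in(1,\infty)$ and $s=1$ in Theorem \ref{ttl}, and write $b_e:=b_e^{W,r}$.
There are a stopping family $\cF$ and vectors $\psi_F\in\cm$ such that
$\sum_{F\in\cF}\int_F|W^{1/r}\psi_F|^r\,dx\le1$ and
$$
\|H\|_r\lesssim\sum_{F\in\cF}\sum_{Q\in\cC(F)}
\int_Q\int_\Omega\big|\big(b_{\psi_F}(x),h_Q(t)\big)\big|\,d\mu(t)\,dx .
$$
\end{theorem}

\begin{proof}
We have $\|H\|_r<\infty$, and we may assume that $\|H\|_r>0$. Take $\cF_i$ and
$\psi^i_F$ from Theorem \ref{ttl}, and $w$ from \eqref{w}. Thus
$\|w\|_r\lesssim\|H\|_r$.

For any integrable $\cm$-valued function $a$ on a measure space, the matrix
$A:=\int_{\{a\ne0\}}aa^*/|a|$ is nonnegative definite. Therefore
\begin{equation}\label{gram}
\left(\int|a|\right)^2=(\tr A)^2\le m\tr(A^2)\le m\iint|(a(t),a(t'))| .
\end{equation}

Fix $x$. For $Q\ni x$, put $a_Q(t):=W^{1/r}(x)h_Q(t)$ and
$w_Q^i:=W^{1/r}(x)\psi^i_{\cF_i(Q)}$. The cubes containing $x$ are nested. We apply
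\eqref{gram} to $(Q,t)\mapsto a_Q(t)$, and then \eqref{dom} with
$\varrho(e)=|(W^{1/r}(x)e,a_Q(t))|$, to obtain
\begin{align}\label{sq}
H(x)^2&\le2m\sum_{Q\ni x}\int_\Omega\sum_{R\supset Q}\int_\Omega
|(a_R(t'),a_Q(t))|\,d\mu(t')\,d\mu(t)\\
&\le2m\sum_{i=1}^m\sum_{Q\ni x}\int_\Omega|(w_Q^i,a_Q)|\,d\mu .\nonumber
\end{align}
Omitting the terms with $w_Q^i=0$, define
$$
Z(x):=\sum_{i=1}^m\sum_{Q\ni x}|w_Q^i|^{r-2}\int_\Omega|(w_Q^i,a_Q)|\,d\mu
=\sum_{i=1}^m\sum_{Q\ni x}\int_\Omega
\Big|\Big(b_{\psi^i_{\cF_i(Q)}}(x),h_Q\Big)\Big|\,d\mu .
$$
We show that $\|H\|_r^r\lesssim\int Z\,dx$.

\emph{Case 1.} $r\ge2$. The terms in the last line of \eqref{sq} with
$|w_Q^i|\le H(x)/(4m^2)$ contribute at most $H(x)^2/2$ and can be absorbed. For the
other terms, $H(x)^{r-2}\lesssim|w_Q^i|^{r-2}$. Hence $H^r\lesssim Z$.

\emph{Case 2.} $r<2$. Since $|w_Q^i|\le w(x)$, \eqref{sq} gives
$H^2\le2m\,w^{2-r}Z$. By H\"older's inequality,
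$$
\|H\|_r^r\lesssim\left(\int Z\,dx\right)^{r/2}\|w\|_r^{r(1-r/2)}
\lesssim\left(\int Z\,dx\right)^{r/2}\|H\|_r^{r(1-r/2)},
$$
and the assertion follows again.

Choose the index $i$ that contributes most to $\int Z\,dx$. Let $\cF:=\cF_i$ and
$\psi_F:=\psi_F^i/(C\|H\|_r)$, where $C^r$ is the constant in \eqref{cost}. Since
$b_{ce}=c^{r-1}b_e$ for $c>0$, these have the required properties.
\end{proof}

We shall mostly use Theorem \ref{tnorm} with $W=U'$ and $r=p'$. Since
$|(f,h_Q)|\le|U^{1/p}f|\,|U^{-1/p}h_Q|$, H\"older's inequality and \eqref{tn} give the
following form of it.

\begin{corollary}\label{crep}
Let $\cT\subset\cD$ be finite and $h_Q\in L^1(\mu;\cm)$ for $Q\in\cT$. There are a
stopping family $\cF$ and vectors $\psi_F$ such that
$\sum_{F\in\cF}\|\one_Fu_{\psi_F}\|_{L^p(U)}^p\le1$ and, for all $f\in L^p(U)$,
$$
\sum_{Q\in\cT}\int_Q\int_\Omega|(f(y),h_Q)|\,d\mu\,dy
\lesssim\|f\|_{L^p(U)}\sum_{F\in\cF}\sum_{Q\in\cC(F)}
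\int_Q\int_\Omega|(u_{\psi_F}(y),h_Q)|\,d\mu\,dy .
$$
\end{corollary}

A first consequence is a Carleson embedding theorem in $L^p$.

\begin{corollary}\label{ccar}
Let $1<p\le q<\infty$, and let $\{B_Q\}_{Q\in\cD}$ be $m\times m$ matrices. The best
constants in
$$
\sum_{Q\in\cD}\left(\int_Q|B_Qf|\right)^q\le C_1\|f\|_{L^p(U)}^q
\qquad(f\in L^p(U))
$$
and
$$
\sum_{Q\in\cD,\,Q\subset R}\left(\int_Q|B_Qu_e|\right)^q
\le C_2\|\one_Ru_e\|_{L^p(U)}^q\qquad(R\in\cD,\ e\in\cm)
$$
satisfy $C_2\le C_1\lesssim C_2$.
\end{corollary}

\begin{proof}
Let $\beta_Q\ge0$ be supported on a finite $\cT$, with $\sum_Q\beta_Q^{q'}\le1$.
Apply Corollary \ref{crep} with $\Omega=\{1,\dots,m\}$ and
$h_Q(j)=\beta_QB_Q^*\varepsilon_j$. By H\"older's inequality and $q\ge p$,
$$
\sum_Q\beta_Q\int_Q|B_Qf|
\lesssim\|f\|_{L^p(U)}\Bigg[\sum_{F\in\cF}\sum_{Q\in\cC(F)}
\left(\int_Q|B_Qu_{\psi_F}|\right)^q\Bigg]^{1/q}
\le C_2^{1/q}\|f\|_{L^p(U)} .
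$$
Duality gives $C_1\lesssim C_2$. The other inequality is obvious.
\end{proof}

\begin{remark}\label{rlin}
\begin{enumerate}
\item[(i)] Corollary \ref{ccar} does not contradict \cite{NPST}. The condition shown
there to be insufficient has the absolute value outside the integrals. Ours tests
the same expression that is to be estimated.
\item[(ii)] With the absolute value outside the integrals in both inequalities, the
statement for $p=q=2$ is the theorem of Culiuc and Treil \cite{CT}. That linear
statement is false for $p=q\in(1,2)$, as we now show.

Let $n=1$, $m=2$, $a(y):=(1,y)^T$, and $U^{-1/p}:=aa^*/|a|+\delta I$. For $Q$ in the
first $J$ generations of dyadic subintervals of $[0,1)$, let $B_Q$ have the single
nonzero row $|Q|^{-1-1/p'}(-c_Q,1)$. Let $B_Q:=0$ for all other $Q$. Only finitely
many intervals matter, so by continuity in $\delta>0$ it suffices to compute in the
limit $\delta\to0$. In this limit, $U^{-1/p}(ha/|a|)$, whose norm in $L^p(U)$ is
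$\|h\|_p$, becomes $ha$, and
$$
\left|\int_QB_Qha\right|^p=|Q|^{1-2p}\left|\int_Qh(y)(y-c_Q)\,dy\right|^p .
$$
The test functions become $ha$ with $h=|\phi|^{p'-2}\phi$ and $\phi$ affine. On an
interval $R$, such an $h$ has Lipschitz constant
$\lesssim|R|^{-1-1/p}\|\one_Rh\|_p$. Thus the testing constant is
$\lesssim\sum_{Q\subset R}(|Q|/|R|)^{p+1}\lesssim1$. Now let $h=\sum_{j=0}^{J-1}r_j$,
where $r_j$ equals $-1$ on the left half and $1$ on the right half of each interval
of generation $j$. Each term above is then at least $4^{-p}|Q|$. Their sum is at
least $4^{-p}J$, whereas $\|h\|_p^p\le J^{p/2}$.
\end{enumerate}
\end{remark}

\section{Maximal Operators and Fractional Integrals}\label{s4}

Define $\rho\in(1,\infty]$ by $1/\rho:=\max\{1/q-1/p,0\}$. The pair $(q',p')$ gives
the same $\rho$. For a finite nonnegative sequence $\{a_j\}$,
\begin{equation}\label{rho}
\|\{a_j\}\|_{\ell^\rho}
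=\sup\left\{\|\{\beta_ja_j\}\|_{\ell^q}:\ \beta_j\ge0,\
\|\{\beta_j\}\|_{\ell^p}\le1\right\}.
\end{equation}
For $\alpha\in[0,n)$, let
$$
M_{\alpha,V}f(x):=\sup_{Q\ni x}\ell(Q)^{\alpha-n}\int_Q|V^{1/q}(x)f(y)|\,dy .
$$
The supremum is unchanged if only cubes with rational vertices are used.

\begin{theorem}\label{tmax}
Let $p,q\in(1,\infty)$ and $\alpha\in[0,n)$. If $p\le q$, then
\begin{equation}\label{saw}
\|M_{\alpha,V}\|_{L^p(U)\to L^q}\sim
\sup_Q\sup_{e\ne0}\frac{\|\one_QM_{\alpha,V}(\one_Qu_e)\|_q}{\|\one_Qu_e\|_{L^p(U)}} .
\end{equation}
For all $p$ and $q$,
\begin{equation}\label{saw2}
\|M_{\alpha,V}\|_{L^p(U)\to L^q}\sim\mathfrak M:=
\sup\left\|\left\{\frac{\|\one_{E_j}M_{\alpha,V}(\one_{Q_j}u_{e_j})\|_q}
{\|\one_{Q_j}u_{e_j}\|_{L^p(U)}}\right\}_j\right\|_{\ell^\rho}.
\end{equation}
The last supremum is over all finite families of cubes $Q_j$, vectors $e_j\ne0$, and
pairwise disjoint measurable sets $E_j\subset Q_j$.
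\end{theorem}

\begin{remark}
For $m=1$, the function $u_e$ is a multiple of $U^{1-p'}$, and \eqref{saw} is
Sawyer's theorem \cite{S82}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tmax}]
If $p\le q$, then $\rho=\infty$ and \eqref{saw2} reduces to \eqref{saw}. So it
suffices to prove \eqref{saw2}. Write $M:=M_{\alpha,V}$.

Let $Q_j$, $e_j$, and $E_j$ be given, normalized so that
$\|\one_{Q_j}u_{e_j}\|_{L^p(U)}=1$. For $\beta_j\ge0$, put
$h:=\max_j\beta_j\one_{Q_j}|U^{1/p}u_{e_j}|$. Then $\|h\|_p\le\|\{\beta_j\}\|_{\ell^p}$.
By Lemma \ref{lsc}, $\beta_jM(\one_{Q_j}u_{e_j})\le M^\sharp h$ for every $j$. Since the
sets $E_j$ are disjoint, \eqref{rho} and Lemma \ref{lsc} give
$\mathfrak M\le m\|M\|_{L^p(U)\to L^q}$.

For the converse, the one-third trick and monotone convergence allow us to restrict
the supremum in $M$ to a finite $\cT\subset\cD$. Let $f\in L^p(U)$ and
$\tau_Q:=\ell(Q)^{\alpha-n}$. Choose disjoint measurable sets $E_Q\subset Q$, covering
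$\bigcup_{Q\in\cT}Q$, such that the restricted supremum is attained at $Q$ on $E_Q$.
By duality, we must estimate
$$
\Sigma:=\sum_{Q\in\cT}\tau_Q\int_{E_Q}g(x)\int_Q|V^{1/q}(x)f(y)|\,dy\,dx
$$
for $g\ge0$ with $\|g\|_{q'}=1$. Let $\Omega:=\rn\times\{1,\dots,m\}$ and
$$
h_Q(x,j):=\tau_Q\one_{E_Q}(x)g(x)V^{1/q}(x)\varepsilon_j .
$$
These functions are integrable because $V$ is locally integrable. Since
$|V^{1/q}(x)z|\sim\sum_j|(z,V^{1/q}(x)\varepsilon_j)|$, Corollary \ref{crep} yields
$$
\Sigma\lesssim\|f\|_{L^p(U)}\sum_{F\in\cF}\sum_{Q\in\cC(F)}
\tau_Q\int_{E_Q}g(x)\int_Q|V^{1/q}(x)u_{\psi_F}(y)|\,dy\,dx .
$$
The sets $E(F):=\bigcup_{Q\in\cC(F)}E_Q\subset F$ are disjoint. By H\"older's
inequality and \eqref{rho}, the double sum is at most
$$
\sum_{F\in\cF}\int_{E(F)}g\,M(\one_Fu_{\psi_F})\,dx
\le\Bigg[\sum_{F\in\cF}\|\one_{E(F)}M(\one_Fu_{\psi_F})\|_q^q\Bigg]^{1/q}
\le\mathfrak M .
$$
This proves \eqref{saw2}.
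\end{proof}

\begin{corollary}\label{cfs}
Let $1<p\le q<\infty$, $\alpha\in[0,n)$, and $s\in[p,\infty]$. The best constant in
$$
\Big\|\,\|\{M_{\alpha,V}f_j\}_j\|_{\ell^s}\Big\|_q
\le C\,\Big\|\,\|\{|U^{1/p}f_j|\}_j\|_{\ell^s}\Big\|_p
$$
is equivalent to the right side of \eqref{saw}.
\end{corollary}

\begin{proof}
Taking a single function gives one inequality. For the other, let
$h_j:=|U^{1/p}f_j|$, $h:=\|\{h_j\}\|_{\ell^s}$, and $M:=M_{\alpha,V}$. By Lemma
\ref{lsc} and Theorem \ref{tmax}, it suffices to show that
$\|\,\|\{M^\sharp h_j\}\|_{\ell^s}\|_q\le\|M^\sharp\|\,\|h\|_p$. This is clear for
$s=\infty$. For $s<\infty$, put $g_j:=h_j^{s/p}h^{1-s/p}$ where $h>0$, and $g_j:=0$
elsewhere, so that $\sum_jg_j^p=h^p$. H\"older's inequality gives
$(M^\sharp h_j)^s\le(M^\sharp g_j)^p(M^\sharp h)^{s-p}$. By H\"older's inequality again,
and Minkowski's inequality in $L^{q/p}$,
$$
\Big\|\,\|\{M^\sharp h_j\}\|_{\ell^s}\Big\|_q
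\le\Bigg(\sum_j\|M^\sharp g_j\|_q^p\Bigg)^{1/s}\|M^\sharp h\|_q^{1-p/s}
\le\|M^\sharp\|\,\|h\|_p . \qedhere
$$
\end{proof}

For $s<p=q$, Sawyer's condition is insufficient already for scalar weights; see
\cite{P}.

We turn to sums. Fix numbers $\tau_Q\ge0$, $Q\in\cD$. For $\cC\subset\cD$, let
\begin{align*}
T_\cC f(x)&:=\sum_{Q\in\cC}\tau_Q\one_Q(x)\int_Q|V^{1/q}(x)f(y)|\,dy,\\
T'_\cC g(y)&:=\sum_{Q\in\cC}\tau_Q\one_Q(y)\int_Q|U^{-1/p}(y)g(x)|\,dx .
\end{align*}
Taking suprema over all finite $\cT\subset\cD$, stopping families $\cF$, and vectors
$e_F\ne0$, define
$$
\mathfrak T:=\sup\left\|\left\{\frac{\|T_{\cC(F)}u_{e_F}\|_q}
{\|\one_Fu_{e_F}\|_{L^p(U)}}\right\}_{F}\right\|_{\ell^\rho},\qquad
\mathfrak T':=\sup\left\|\left\{\frac{\|T'_{\cC(F)}v_{e_F}\|_{p'}}
{\|\one_Fv_{e_F}\|_{L^{q'}(V')}}\right\}_{F}\right\|_{\ell^\rho}.
$$
If $p\le q$, these are the usual testing constants. That is, they are the suprema of
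the same quotients over single cubes $F\in\cD$ and vectors $e_F\ne0$, with $\cC(F)$
replaced by $\{Q\in\cD:Q\subset F\}$.

\begin{theorem}\label{tdy}
For all $p,q\in(1,\infty)$, we have
$\|T_\cD\|_{L^p(U)\to L^q}\sim\mathfrak T+\mathfrak T'$.
\end{theorem}

\begin{remark}
For $m=1$ and $p\le q$, this is due to Nazarov, Treil, and Volberg \cite{NTV} when
$p=q=2$, and to Lacey, Sawyer, and Uriarte-Tuero \cite{LSU} in general. Testing in
$\ell^\rho$ for $q<p$ comes from \cite{HHL}. The last step of our proof is the
parallel stopping argument, as in \cite{H}. If $\tau_Q=|Q|^{-1}$ on a sparse family
and $\tau_Q=0$ elsewhere, then $T_\cD$ is pointwise equivalent to the weighted size
of the convex body sparse operator of \cite{NPTV}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tdy}]
Normalize $\|\one_Fu_{e_F}\|_{L^p(U)}=1$, and let
$h:=\max_F\beta_F\one_F|U^{1/p}u_{e_F}|$ with $\beta_F\ge0$. The sets $\cC(F)$ are
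disjoint, so $\sum_F\beta_FT_{\cC(F)}u_{e_F}\le T_\cD^\sharp h$. All terms are
nonnegative, and hence
$$
\Bigg(\sum_F\beta_F^q\|T_{\cC(F)}u_{e_F}\|_q^q\Bigg)^{1/q}\le\|T_\cD^\sharp h\|_q
\le m\|T_\cD\|\,\|\{\beta_F\}\|_{\ell^p}.
$$
By \eqref{rho}, $\mathfrak T\le m\|T_\cD\|$. By symmetry and Lemma \ref{lsc},
$\mathfrak T'\le m\|T'_\cD\|\le m^2\|T_\cD\|$.

Conversely, it suffices to estimate $\|T_\cT f\|_q$ for finite $\cT$ and
$\|f\|_{L^p(U)}=1$. The function $T_\cT f$ has the form \eqref{defH} with $W=V$,
$r=q$, $s=1$, $\Omega=\rn$, and $h_Q=\tau_Q\one_Qf$. Theorem \ref{tnorm} gives a
stopping family $\cG$ and vectors $\phi_G$ such that
$\sum_G\|\one_Gv_{\phi_G}\|_{L^{q'}(V')}^{q'}\le1$ and
$$
\|T_\cT f\|_q\lesssim\sum_{Q\in\cT}\tau_Q\int_Q\int_Q
\big|\big(f(y),v_{\phi_{\cG(Q)}}(x)\big)\big|\,dx\,dy .
$$
Now apply Corollary \ref{crep} with $h_Q=\tau_Q\one_Qv_{\phi_{\cG(Q)}}$. We obtain
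$\cF$ and $\psi_F$ such that $\sum_F\|\one_Fu_{\psi_F}\|_{L^p(U)}^p\le1$ and
\begin{equation}\label{par}
\|T_\cT f\|_q\lesssim\sum_{Q\in\cT}\tau_Q\int_Q\int_Q
\big|\big(u_{\psi_{\cF(Q)}}(y),v_{\phi_{\cG(Q)}}(x)\big)\big|\,dx\,dy .
\end{equation}

For each $Q$, the cubes $\cF(Q)$ and $\cG(Q)$ are nested. Consider first the cubes
$Q$ with $\cG(Q)\subset\cF(Q)=:F$. Then $\cG(Q)\in\cC(F)$, where $\cC(F)$ refers to
$\cF$. Let
$$
g_F:=\max_{G\in\cG\cap\cC(F)}\one_G|V^{-1/q}v_{\phi_G}|,
$$
with $g_F:=0$ if there is no such $G$. Then $\sum_F\|g_F\|_{q'}^{q'}\le1$. The
integrand in \eqref{par} is at most $|V^{1/q}(x)u_{\psi_F}(y)|\,g_F(x)$. Hence, by
\eqref{rho}, these cubes contribute at most
$$
\sum_{F\in\cF}\int g_F\,T_{\cC(F)}u_{\psi_F}\,dx
\le\Bigg(\sum_{F\in\cF}\|T_{\cC(F)}u_{\psi_F}\|_q^q\Bigg)^{1/q}\le\mathfrak T .
$$
For the cubes with $\cF(Q)\subsetneq\cG(Q)$, exchange the roles of
$(\cF,u,U,p)$ and $(\cG,v,V',q')$. The same argument bounds their contribution by
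$\mathfrak T'$.
\end{proof}

For $\alpha\in(0,n)$, let
$$
I_{\alpha,V}f(x):=\int_\rn\frac{|V^{1/q}(x)f(y)|}{|x-y|^{n-\alpha}}\,dy,\qquad
I'_{\alpha,U}g(y):=\int_\rn\frac{|U^{-1/p}(y)g(x)|}{|x-y|^{n-\alpha}}\,dx .
$$

\begin{theorem}\label{tfr}
Let $1<p\le q<\infty$ and $\alpha\in(0,n)$. Then
$$
\|I_{\alpha,V}\|_{L^p(U)\to L^q}\sim
\sup_{Q,\,e\ne0}\frac{\|\one_QI_{\alpha,V}(\one_Qu_e)\|_q}{\|\one_Qu_e\|_{L^p(U)}}
+\sup_{Q,\,e\ne0}\frac{\|\one_QI'_{\alpha,U}(\one_Qv_e)\|_{p'}}
{\|\one_Qv_e\|_{L^{q'}(V')}} .
$$
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lsc}. The one-third trick and a geometric series
give, for $x\ne y$,
\begin{equation}\label{ker}
|x-y|^{\alpha-n}\sim\sum_\cD\sum_{Q\in\cD}\ell(Q)^{\alpha-n}\one_Q(x)\one_Q(y),
\end{equation}
where $\cD$ runs over the $3^n$ grids. Thus $I_{\alpha,V}f\sim\sum_\cD T_\cD f$ with
$\tau_Q=\ell(Q)^{\alpha-n}$. Moreover,
$T_{\cC(F)}u_e\lesssim\one_FI_{\alpha,V}(\one_Fu_e)$, and similarly for the dual
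operators. Now apply Theorem \ref{tdy} with $\rho=\infty$.
\end{proof}

\begin{remark}
For $m=1$, Theorem \ref{tfr} is Sawyer's theorem \cite{S88} in the local form of
\cite{LSU}. For $q<p$, \eqref{ker} and Theorem \ref{tdy} show that the norm of
$I_{\alpha,V}$ is equivalent to the sum of $\mathfrak T+\mathfrak T'$ over the $3^n$
grids.
\end{remark}

\section{Fourier Multipliers}\label{s5}

Let $\alpha\in(0,n)$, and let $L>n-\alpha$ be an integer. As in
\cite[Section 4]{WYZ}, we consider symbols $\mathfrak m\in C^L(\rn\setminus\{0\})$
that satisfy the H\"ormander condition
\begin{equation}\label{hor}
\sup_{R>0}R^{-n+2\alpha+2|\gamma|}\int_{R\le|\xi|<2R}
|\partial^\gamma\mathfrak m(\xi)|^2\,d\xi<\infty,\qquad|\gamma|\le L .
\end{equation}
Such a symbol is locally integrable. Split it smoothly into pieces supported where
$|\xi|\sim2^j$. Integration by parts bounds the inverse Fourier transform of the
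$j$th piece by $C_{\mathfrak m}2^{j(n-\alpha)}(1+2^j|x|)^{-L}$. Summing over $j$, we see
that the multiplier $T_{\mathfrak m}$ is convolution with a kernel bounded by
$C_{\mathfrak m}|x|^{\alpha-n}$. A multiple of $|\xi|^{-\alpha}$ gives the Riesz
potential
$$
I_\alpha f(x):=\int_\rn|x-y|^{\alpha-n}f(y)\,dy .
$$
Compactly supported functions in $L^p(U)$ are integrable, so these convolutions are
defined almost everywhere for them. Boundedness below refers to this dense class.

Let $\theta_Q(x):=(\ell(Q)+|x-c_Q|)^{\alpha-n}$, and define
\begin{align*}
\cA&:=\sup_Q\left\{\int_\rn\left[\int_Q\|V^{1/q}(x)U^{-1/p}(y)\|^q\,dx\right]^{p'/q}
\theta_Q(y)^{p'}\,dy\right\}^{1/p'},\\
\cA'&:=\sup_Q\left\{\int_\rn\left[\int_Q\|V^{1/q}(x)U^{-1/p}(y)\|^{p'}\,dy\right]^{q/p'}
\theta_Q(x)^{q}\,dx\right\}^{1/q}.
\end{align*}
Let $M'_{\alpha,U}$ be defined like $M_{\alpha,V}$, with $U^{-1/p}$ in place of
$V^{1/q}$.

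\begin{theorem}\label{tmult}
Let $1<p<q<\infty$ and $\alpha\in(0,n)$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $I_\alpha$ is bounded from $L^p(U)$ to $L^q(V)$.
\item[\rm(ii)] $T_{\mathfrak m}$ is bounded from $L^p(U)$ to $L^q(V)$ for every
$\mathfrak m$ satisfying \eqref{hor}.
\item[\rm(iii)] $I_{\alpha,V}$ is bounded from $L^p(U)$ to $L^q$.
\item[\rm(iv)] Both $M_{\alpha,V}:L^p(U)\to L^q$ and
$M'_{\alpha,U}:L^{q'}(V')\to L^{p'}$ are bounded.
\item[\rm(v)] $\cA+\cA'<\infty$.
\end{enumerate}
Moreover, $\|I_\alpha\|_{L^p(U)\to L^q(V)}\sim\cA+\cA'$.
\end{theorem}

\begin{remark}
For $m=1$, the equivalence of (i) and (v) goes back to Gabidzashvili and
Kokilashvili and to Sawyer and Wheeden; see \cite{SW}. That of (i) and (iv) is due to
Cruz-Uribe and Moen \cite{CM}. In the proof, grouping cubes by their mass to exploit
$p<q$ is in the spirit of Christ and Kiselev \cite{CK}. Changing a kernel by
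modulations is a device used by Liaw and Treil \cite{LT}.
\end{remark}

We first prove a Hardy inequality. For $\cC\subset\cD$ and scalar $h,g\ge0$, let
$$
\Lambda_\cC(h,g):=\sum_{Q\in\cC}\ell(Q)^{\alpha-n}\int_Q\int_Qk(x,y)h(y)g(x)\,dy\,dx .
$$

\begin{lemma}\label{lchain}
Let $1<p\le q<\infty$, and let $\cC$ consist of cubes
$Q_1\supsetneq\dots\supsetneq Q_J$ of $\cD$. Then
$\Lambda_\cC(h,g)\lesssim(\cA+\cA')\|\one_{Q_1}h\|_p\|\one_{Q_1}g\|_{q'}$.
\end{lemma}

\begin{proof}
We may assume that $h\in L^p$ and $g\in L^{q'}$ vanish outside $Q_1$. Let
$\tau_j:=\ell(Q_j)^{\alpha-n}$ and $D_j:=Q_j\setminus Q_{j+1}$, with
$Q_{J+1}:=\emptyset$. Since the $\tau_j$ increase at least geometrically,
\begin{equation}\label{split}
\sum_j\tau_j\one_{Q_j}(x)\one_{Q_j}(y)\lesssim
\sum_j\tau_j\one_{Q_j}(x)\one_{D_j}(y)+\sum_j\tau_j\one_{D_j}(x)\one_{Q_j}(y).
\end{equation}

Apply Theorem \ref{ttl} with $\cT=\cC$, $W=V$, $r=q$, $s=1$,
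$\Omega=\rn\times\{1,\dots,m\}$, and
$$
h_{Q_j}(y,i):=\tau_j\one_{D_j}(y)h(y)U^{-1/p}(y)\varepsilon_i .
$$
The first sum on the right of \eqref{split} contributes at most $\int Hg\,dx$. If
$y\in Q_j\supset F$, then $\tau_j\lesssim\theta_F(y)$. Put
$D(F):=\bigcup_{Q_j\in[F]}D_j$. By H\"older's inequality,
\begin{align*}
|F|^{1/q}\sum_{Q_j\in[F]}\int_\Omega|A_Fh_{Q_j}|\,d\mu
&\lesssim\int_{D(F)}\left[\int_Fk(x,y)^q\,dx\right]^{1/q}\theta_F(y)h(y)\,dy\\
&\le\cA\,\|\one_{D(F)}h\|_p .
\end{align*}
Since $\cC$ is a chain, the sets $D(F)$, $F\in\cF$, are disjoint. As $q\ge p$,
\eqref{red} gives $\|H\|_q\lesssim\cA\|h\|_p$.

The second sum in \eqref{split} is treated in the same way, with $W=U'$ and
$r=p'\ge q'$, and with $g$ and $\cA'$ in place of $h$ and $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmult}]
(v)$\Rightarrow$(iii). By \eqref{ker} and Lemma \ref{lsc}, it suffices to bound
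$\Lambda_\cT(h,g)$ for finite $\cT\subset\cD$ and $\|h\|_p=\|g\|_{q'}=1$. For $j\ge0$,
let
$$
\cT_j:=\left\{Q\in\cT:\ 2^{-j-1}<\int_Qg^{q'}\,dx\le2^{-j}\right\}.
$$
The other cubes of $\cT$ contribute nothing. The family $\cT_j$ has at most $2^{j+1}$
maximal cubes. None of them contains two disjoint members of $\cT_j$, so the members
of $\cT_j$ inside each maximal cube form a chain. By Lemma \ref{lchain} and H\"older's
inequality over the maximal cubes,
$$
\Lambda_{\cT_j}(h,g)\lesssim(\cA+\cA')\,2^{-j/q'}2^{j/p'}
=(\cA+\cA')\,2^{-j(1/p-1/q)} .
$$
Summing over $j$ gives $\|I_{\alpha,V}\|\lesssim\cA+\cA'$.

(iii)$\Rightarrow$(ii)$\Rightarrow$(i). This follows from
$|V^{1/q}T_{\mathfrak m}f|\le C_{\mathfrak m}I_{\alpha,V}f$.

(i)$\Rightarrow$(v). Choose $\chi\in C_c^\infty((-\pi,\pi)^n)$ equal to $1$ on
$[-\frac12,\frac12]^n$. For each $y\in\rn$, expand in $x\in(-\pi,\pi)^n$:
$$
\chi(x)\frac{|x-y|^{n-\alpha}}{(1+|y|)^{n-\alpha}}
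=\sum_{l\in\mathbb Z^n}a_l(y)e^{il\cdot x}.
$$
We claim that $\sup_y|a_l(y)|\lesssim(1+|l|)^{\alpha-2n}$. If $|y|\ge8\sqrt n$, the left
side is smooth in $x$, with derivatives bounded uniformly in $y$. Otherwise, split it
smoothly into pieces supported where $|x-y|\sim2^{-j}\lesssim1$. The $j$th piece has
coefficients $\lesssim2^{-j(2n-\alpha)}(1+2^{-j}|l|)^{-2n}$, and summing over $j$
proves the claim. Since $\alpha<n$, the bound is summable in $l$.

Fix a cube $Q$. After translating and dilating, we obtain unimodular functions
$\eta_l$ and functions $a_l^Q$ with $\sum_l\sup|a_l^Q|\lesssim1$ such that
\begin{equation}\label{mod}
\theta_Q(y)=\sum_l\eta_l(x)a_l^Q(y)|x-y|^{\alpha-n},\qquad x\in Q,\ y\ne x .
\end{equation}
Let $f\in L^p(U)$ have compact support. By \eqref{mod}, and by \eqref{mod} with $x$ and
$y$ exchanged, we have almost everywhere
$$
\one_Q\int_\rn\theta_Qf\,dy=\one_Q\sum_l\eta_l\,I_\alpha(a_l^Qf),\qquad
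\theta_Q\int_Qf\,dy=\sum_la_l^Q\,I_\alpha(\eta_l\one_Qf).
$$
Hence the two operators
\begin{equation}\label{avg}
f\mapsto\one_Q\int_\rn\theta_Qf\,dy,\qquad f\mapsto\theta_Q\int_Qf\,dy
\end{equation}
have norms $\lesssim\|I_\alpha\|$ from $L^p(U)$ to $L^q(V)$. Restrict $\theta_Q$ to a
large ball, apply Lemma \ref{lswap} with $a=q$ and $b=p'$, and let the ball increase
to $\rn$. This shows that the two norms are equivalent to the expressions under the
suprema in $\cA$ and $\cA'$, respectively. Thus $\cA+\cA'\lesssim\|I_\alpha\|$.

(iii)$\Rightarrow$(iv). Use the pointwise bounds $M_{\alpha,V}f\lesssim I_{\alpha,V}f$
and $M'_{\alpha,U}g\lesssim I'_{\alpha,U}g$, and Lemma \ref{lsc}.

(iv)$\Rightarrow$(v). We have
$\theta_Q(x)|V^{1/q}(x)\int_Qf\,dy|\lesssim M_{\alpha,V}f(x)$ for every $x$. So the
second operator in \eqref{avg} is bounded uniformly in $Q$, which gives
$\cA'<\infty$. By symmetry, the boundedness of $M'_{\alpha,U}$ gives $\cA<\infty$.
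\end{proof}

\end{document}
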